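\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HF}{\mathbb{HF}}
\newcommand{\om}{\omega}
\newcommand{\pbar}{{\bar p}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\title{Effective Interpretations in the Real Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the field of real numbers has exactly one $\Sigma$-presentation over $\HF(\R)$ up to $\Sigma$-isomorphism, with no restriction on the domain, the parameters, or the equivalence relation of the presentation. It follows that the real exponential field is not $\Sigma$-definable over $\HF(\R)$, and that some $\Sigma$-definable structure has no injective presentation, even with parameters. The main step is that a Polish group with a Borel $\Sigma$-presentation is a Lie group. We prove our results over model complete o-minimal expansions of the real field.
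\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine the effective copies of the real field inside itself. In algebraic models of computation over the reals, the field operations and the order are computable, while the exponential function is not. One can ask whether this is a defect only of the usual way of naming the reals. Could some other system of names make $+$, $\times$ and $\exp$ computable at once? More generally, does the real field have an effective presentation essentially different from the standard one? Morozov \cite{Mor12} answered both questions negatively for presentations of a restricted form. We answer them for all presentations.

The setting is Ershov's theory of $\Sigma$-definability \cite{Ers96} in $\HF(\R)$, the hereditarily finite sets over the ordered field of reals. Morozov's survey \cite{Mor17} describes this subject and its open questions.

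\subsection*{Presentations over the reals}

Our arguments work equally well over some richer structures. Throughout the paper,
\[
\RR=(\R;<,+,\times,0,1,\ldots)
\]
is a model complete o-minimal expansion of the real ordered field in a finite language. The main example is the ordered field itself. Another is the real exponential field $\R_{\exp}$, by Wilkie's theorem \cite{Wil96}.

A relation on $\R^{<\om}$ is \emph{$\Sigma$ in $\pbar$}, where $\pbar$ is a finite tuple of reals, if it is defined in $\RR$ by a computably enumerable disjunction of existential formulas with parameters $\pbar$. Different disjuncts may concern tuples of different lengths. A relation is $\Sigma$ if it is $\Sigma$ in some $\pbar$. Over the ordered field, these are the halting sets of the machines of Blum, Shub and Smale \cite{BSS89}.

\begin{definition}
Let $\A$ be a structure in a finite language. A \emph{presentation} of $\A$ over $\RR$, with parameters $\pbar$, is a surjection $\nu\colon D\to A$, where $D\subseteq\R^{<\om}$, such that the following are $\Sigma$ in $\pbar$:
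\begin{enumerate}
\item the set $D$;
\item the preimages under $\nu$ of equality, of the relations of $\A$, and of the graphs of its functions and constants;
\item the preimages of the complements of these relations and graphs.
\end{enumerate}
If $\nu(a)=u$, we call $a$ a \emph{name} of $u$. The presentation is \emph{simple} if $\nu$ is injective.
\end{definition}

A structure has a presentation if and only if it is $\Sigma$-definable over $\HF(\RR)$, or, in other terminology, effectively interpretable in $\RR$ with parameters; see \cite{Ers96} and \cite[Section 4]{Mon12}. Since the order provides canonical codes for hereditarily finite sets, simple presentations correspond to $\Sigma$-definitions with trivial equivalence relation. Two presentations are \emph{$\Sigma$-isomorphic} if some isomorphism between the presented structures is induced by a $\Sigma$ relation between names.

\subsection*{Uniqueness of the real field}

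Morozov \cite{Mor12} proved that the presentations of the real ordered field over itself whose universes are subsets of $\R$ are all $\Sigma$-isomorphic. He deduced that $\R_{\exp}$ has no presentation of that form. To our knowledge, both questions have remained open for arbitrary presentations. Our main result settles them.

\begin{theorem}\label{thm:main}
Let $\nu\colon D\to\R$ be a presentation of the field of real numbers over $\RR$, with parameters $\pbar$. Then the graph of $\nu$ is $\Sigma$ in $\pbar$. In particular, any two presentations of the real field are $\Sigma$-isomorphic.
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. Both field operations matter. For example, $\log\colon(0,\infty)\to\R$ presents the ordered additive group over the ordered field, and its graph is not $\Sigma$.

\begin{corollary}\label{cor:exp}
An expansion of the real field by finitely many relations has a presentation over $\RR$ if and only if those relations and their complements are $\Sigma$. In particular:
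\begin{enumerate}
\item $\R_{\exp}$ is not $\Sigma$-definable over $\HF(\R)$;
\item $(\R;+,\times,\sin)$ is not $\Sigma$-definable over $\HF(\R_{\exp})$.
\end{enumerate}
\end{corollary}

Part (1) contrasts with a theorem of Igusa, Knight and Schweber \cite{IKS17}: once the ground model reals have been made countable by forcing, every copy of their ordered field computes a copy of their exponential field. Corollary~\ref{cor:functor} shows that this cannot be done by a computable functor.

The first-order counterpart of Theorem~\ref{thm:main} is due to Otero, Peterzil and Pillay \cite{OPP96}: a real closed field definable in $\RR$ is definably isomorphic to $\R$. Our setting differs in three ways. Names can be arbitrarily long. The formulas of a presentation need not define a structure in an elementary extension of $\RR$, so compactness is not available. Finally, as we show next, quotients cannot be eliminated.

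\subsection*{Quotients}

Morozov and Korovina \cite{MK08} showed that, when parameters are forbidden, more countable structures have presentations than have simple presentations. Such examples disappear when parameters are allowed, since one real can code a countable structure. We show that the distinction itself remains.

\begin{theorem}\label{thm:simple}
There is a structure which has a presentation over the real ordered field without parameters, but has no simple presentation over $\RR$ with any parameters.
\end{theorem}

We prove Corollary~\ref{cor:exp} and Theorem~\ref{thm:simple} in Section~\ref{sec:cons}.

Morozov \cite{Mor16,Mor18} showed by a dimension argument that many familiar structures of size continuum have no simple presentation. Among them are the first four structures in the next theorem. By Theorem~\ref{thm:simple}, this does not by itself exclude other presentations. We show that every element of a presented structure has a least support, and this lets his argument go through in general.

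\begin{theorem}\label{thm:embed}
None of the following embeds in a structure that has a presentation over $\RR$: the Boolean algebras $\mathcal P(\om)$ and $\mathcal P(\om)/\mathrm{Fin}$, the group $\Sym(\om)$, the semigroup $\om^\om$, and the ring $C[0,1]$.
\end{theorem}

We prove Theorem~\ref{thm:embed} in Section~\ref{sec:supp}.

\subsection*{Polish groups}

Give $\R^{<\om}$ the topology of the disjoint union of the spaces $\R^n$. Every $\Sigma$ set is Borel. A presentation $\nu\colon D\to G$ of a Polish group is \emph{Borel} if $\nu$ is a Borel map. The main step towards Theorem~\ref{thm:main} is the following result, proved in Section~\ref{sec:lie}.

\begin{theorem}\label{thm:lie}
A Polish group with a Borel presentation over $\RR$ is a Lie group.
\end{theorem}

Our use of generic points to obtain a local group law follows Pillay's treatment of definable groups \cite{Pil88}. The Borel hypothesis is needed: as an abstract group, $(\mathbb Z/2\mathbb Z)^\om$ is isomorphic to the group of finite subsets of $\R$ under symmetric difference, which has a presentation. For presentations of $\R$ and of the non-archimedean local fields, however, the hypothesis holds automatically.

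\begin{corollary}\label{cor:local}
The local fields that have a presentation over $\RR$ are exactly $\R$ and $\mathbb C$. In particular, the field $\Q_p$ is not $\Sigma$-definable over $\HF(\R)$.
\end{corollary}

\section{Supports}\label{sec:supp}

\noindent\textbf{Notation and conventions.}
We use the basic theory of o-minimal structures; see \cite{vdD98}. Definable means first-order definable in $\RR$, and definable functions may be partial. Definable closure $\dcl$ is a pregeometry on $\R$, with dimension $\dim(x/k)$. Every definably closed set contains $\Q$ and is an elementary substructure of $\RR$.

Let $k\subseteq\R$ be countable and definably closed. A tuple $x\in\R^n$ is \emph{generic over $k$} if $\dim(x/k)=n$. The generic tuples are comeager in $\R^n$. A $k$-definable set containing a generic tuple contains a neighborhood of it, and a $k$-definable function defined at a generic tuple is $C^1$ near it.

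Call a set \emph{$\sigma$-definable over $k$} if it is a countable union of $k$-definable sets. These sets are closed under countable unions, finite intersections, projections, and preimages under $k$-definable functions. We will repeatedly use two consequences of the facts above.
\begin{enumerate}
\item[(P1)] A nonempty set that is $\sigma$-definable over $k$ contains a tuple from $k$.
\item[(P2)] If a subset of $\R^n$ is $\sigma$-definable over $k$ and contains a tuple generic over $k$, then it contains a neighborhood of that tuple.
\end{enumerate}

Now fix a presentation $\nu\colon D\to A$. A \emph{base} is a countable definably closed set containing its parameters. All the sets in the definition of a presentation are $\sigma$-definable over every base.

\bigskip

\noindent\textbf{Least names.}
An element can have uncountably many names, of many different lengths. Nevertheless, one of its names is definable from each of the others.

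\begin{lemma}\label{lem:support}
Let $k$ be a base and let $u\in A$. There is a name $b$ of $u$ such that $b\in\dcl(k,a)$ for every name $a$ of $u$.
\end{lemma}

\begin{proof}
Choose a name $b$ of $u$ for which $d=\dim(b/k)$ is least. Write $b=\gamma(x)$, where $x\in\R^d$ is a subtuple of $b$ generic over $k$ and $\gamma$ is $k$-definable.

Let $a$ be a name of $u$, and suppose that some coordinate $x_i$ is not in $k'=\dcl(k,a)$. The set of $y\in\R^d$ such that $\gamma(y)$ is a name of $u$ is $\sigma$-definable over $k'$. So it has a $k'$-definable subset $Y$ containing $x$. The projection of $Y$ to the $i$th coordinate contains $x_i\notin k'$, and hence is infinite. By o-minimality it contains an interval. Thus some $y\in Y$ has $y_i\in\Q$. Then $\gamma(y)$ is a name of $u$ with $\dim(\gamma(y)/k)<d$, a contradiction.
\end{proof}

With $b$ as in the lemma, put
\[
\supp_k(u)=\dcl(k,b)\qquad\text{and}\qquad\dim_k(u)=\dim(b/k).
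\]
So $\supp_k(u)$ is the least base that extends $k$ and contains a name of $u$. A \emph{chart for $u$ over $k$} is a pair $(\gamma,x)$ such that $\gamma$ is $k$-definable, $x$ is generic over $k$, $\nu(\gamma(x))=u$, and $\dcl(k,x)=\supp_k(u)$. The proof of the lemma gives a chart, and in any chart $x$ has length $\dim_k(u)$. Supports have the following properties.
\begin{enumerate}
\item[(S1)] If $(\gamma,x)$ is a chart for $u$ over $k$ and $k'\supseteq k$ is a base, then $\supp_{k'}(u)=\dcl(k',x)$. Hence $\dim_{k'}(u)=\dim(x/k')\le\dim_k(u)$.
\item[(S2)] The elements with a name in a given base form a countable set, which is closed under the functions of $\A$.
\end{enumerate}
Here (S1) follows from the lemma, and the closure statement in (S2) follows from (P1).

\bigskip

\noindent\textbf{Structures of infinite dimension.}
With supports available, we can use the dimension argument that Morozov \cite{Mor16} gave for simple presentations.

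\begin{proposition}\label{prop:product}
Let $t_0(x),t_1(x),\ldots$ be terms with parameters from a structure $\A$, and let $B_0,B_1,\ldots$ be uncountable subsets of $A$. Suppose that for each $(b_n)\in\prod_nB_n$ there is $u\in A$ with $t_n(u)=b_n$ for all $n$. Then $\A$ does not embed in a structure that has a presentation over $\RR$.
\end{proposition}

\begin{proof}
The hypothesis passes to extensions of $\A$, so suppose that $\A$ itself has a presentation. Let $k_0$ be a base containing names for the parameters of all the terms. Given $k_n$, choose $b_n\in B_n$ with no name in $k_n$, and put $k_{n+1}=\supp_{k_n}(b_n)$. Then $k_n\subsetneq k_{n+1}$.

Take $u$ with $t_n(u)=b_n$ for all $n$. By (S2), each $b_n$ has a name in $\supp_{k_0}(u)$. By induction, $k_n\subseteq\supp_{k_0}(u)$ for all $n$. This is impossible, since $\supp_{k_0}(u)$ has finite dimension over $k_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
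We check the hypothesis of Proposition~\ref{prop:product}. Partition $\om$ into infinite sets $X_0,Y_0,X_1,Y_1,\ldots$. For the two Boolean algebras, let $t_n(x)=x\wedge X_n$, and let $B_n$ consist of the elements below $X_n$.

For $\Sym(\om)$ and $\om^\om$, let $\tau_n$ be an involution that exchanges $X_n$ with $Y_n$ and fixes all other points. Let $t_n(x)=x\tau_nx$, and let $B_n$ consist of the elements $g\tau_ng$, where $g$ is an involution moving only points of $X_n$. The restriction of $g\tau_ng$ to $Y_n$ determines $g$, so $B_n$ is uncountable. Given one such $g_n$ for each $n$, let $u$ agree with $g_n$ on each $X_n$ and fix each $Y_n$ pointwise. Then $t_n(u)=g_n\tau_ng_n$.

For $C[0,1]$, choose functions $f_n$ of norm $1$ with disjoint supports. Let $t_n(x)=f_nx$ and $B_n=\{\lambda f_n^2:0\le\lambda\le2^{-n}\}$. The sequence $(\lambda_nf_n^2)$ is obtained from $u=\sum_n\lambda_nf_n$.
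\end{proof}

\section{Proof of Theorem~\ref{thm:lie}}\label{sec:lie}

We include inversion in the language of groups. We prove a more precise statement, which we will need again in the next section.

\begin{proposition}\label{prop:chart}
Let $\nu\colon D\to G$ be a Borel presentation of an uncountable Polish group. There are $d\ge1$, a compact box $B\subseteq\R^d$ with nonempty interior, and a definable function $\gamma\colon B\to D$ such that $\nu\circ\gamma$ is a homeomorphism from $B$ onto a subset of $G$ with nonempty interior.
\end{proposition}

\begin{proof}
We first bound the dimensions of the elements of $G$. Elements of the largest dimension then give a local multiplication on $\R^d$, together with a local homomorphism into $G$. We show that this homomorphism is continuous and locally injective, and that its image has interior.

\bigskip

\noindent\textbf{Bounding the dimension.}
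For some $n$, the set $P=\nu(D\cap\R^n)$ is nonmeager in $G$. It is analytic, so it has the Baire property. By Pettis's theorem \cite[Theorem 9.9]{Kec95}, $P^{-1}P$ is a neighborhood of the identity. Thus $G=\bigcup_ig_iP^{-1}P$ for some sequence $(g_i)$. If a base $k$ contains names for all the $g_i$, then (S2) gives $\dim_k(g)\le2n$ for every $g\in G$.

For a base $k$, let $d(k)=\sup_{g\in G}\dim_k(g)$. Fix a base $k$ for which $d=d(k)$ is least. We have just seen that $d$ is finite, and $d\ge1$ because $G$ is uncountable. By (S1) and minimality, $d(k')=d$ for every base $k'\supseteq k$.

\bigskip

\noindent\textbf{A local multiplication.}
Choose $u\in G$ of dimension $d$ over $k$, and then $v\in G$ of dimension $d$ over $\supp_k(u)$. Put $w=uv$. Let $(\alpha,x_0)$, $(\beta,y_0)$ and $(\gamma,z_0)$ be charts over $k$ for $u$, $v$ and $w$. Each of $x_0,y_0,z_0$ has length at most $d$, and $\dim(x_0,y_0/k)=2d$ by (S1). By (S2), each of the three tuples is definable over $k$ from the other two. Hence all three have length $d$, and any two of them together are generic over $k$.

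Take $k$-definable functions $m,\ell,r$ with
\[
z_0=m(x_0,y_0),\qquad x_0=\ell(z_0,y_0),\qquad y_0=r(x_0,z_0).
\]
They are $C^1$ near these points. By (P2), the identities $\ell(m(x,y),y)=x$ and $r(x,m(x,y))=y$ hold near $(x_0,y_0)$. So both partial Jacobian matrices of $m$ are invertible at $(x_0,y_0)$. Again by (P2), the function $\psi=\nu\circ\gamma$ is defined on an open neighborhood $W$ of $z_0$, and
\begin{equation}\label{eq:product}
\nu(\alpha(x))\,\nu(\beta(y))=\psi(m(x,y))
\end{equation}
for all $(x,y)$ near $(x_0,y_0)$.

Let $\xi$ and $\eta$ be the local inverses of $m(\cdot,y_0)$ and $m(x_0,\cdot)$, with $\xi(z_0)=x_0$ and $\eta(z_0)=y_0$. For $z,z'$ near $z_0$, define
\[
z*z'=m(\xi(z),\eta(z')).
\]
This operation is $C^1$, and $z*z_0=z_0*z=z$. Equation \eqref{eq:product} gives $\nu(\alpha(\xi(z)))=\psi(z)v^{-1}$ and $\nu(\beta(\eta(z')))=u^{-1}\psi(z')$. Therefore $\psi(z*z')=\psi(z)w^{-1}\psi(z')$. So the Borel function $\theta(z)=\psi(z)w^{-1}$ on $W$ satisfies
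\begin{equation}\label{eq:hom}
\theta(z*z')=\theta(z)\theta(z')\qquad\text{and}\qquad\theta(z_0)=1.
\end{equation}

Using the inverse function theorem, fix an open neighborhood $U\subseteq W$ of $z_0$ such that $U*U\subseteq W$, equation \eqref{eq:hom} holds on $U\times U$, and
\[
F(z,z')=(z,z*z')
\]
is a homeomorphism from $U\times U$ onto an open set. In particular, for each $z\in U$, the map $z'\mapsto z*z'$ is a homeomorphism from $U$ onto an open set.

\bigskip

\noindent\textbf{Continuity.}
Since $\theta$ is Borel, its restriction to some comeager set $C\subseteq W$ is continuous \cite[Theorem 8.38]{Kec95}. Suppose that $s_n\to s$ in $U$. For comeager many $z'\in U$, the points $s*z'$ and $s_n*z'$, for all $n$, belong to $C$. For such a $z'$,
\[
\theta(s_n)=\theta(s_n*z')\theta(z')^{-1}\longrightarrow\theta(s*z')\theta(z')^{-1}=\theta(s).
\]
Thus $\theta$ and $\psi$ are continuous on $U$.

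\bigskip

\noindent\textbf{Local injectivity.}
Let $N=\{z\in U:\theta(z)=1\}$. If $z\in N$, then $\gamma(z)$ is a name of $w$, so $z_0\in\dcl(k,z)$. As $z$ has length $d=\dim(z_0/k)$, it follows that $z\in\dcl(k,z_0)$. Hence $N$ is countable. It is also nonempty and closed in $U$, so it has an isolated point $z_1$.

The map $z'\mapsto z_1*z'$ is continuous and injective, and sends $z_0$ to $z_1$. By \eqref{eq:hom}, it sends the points of $N$ close to $z_0$ into $N$. So $z_0$ is isolated in $N$ as well.

Now let $z$ and $z''$ be close to $z_0$. Applying $F^{-1}$, we can write $z''=z*z'$ with $z'$ close to $z_0$. If $\theta(z)=\theta(z'')$, then $z'\in N$, so $z'=z_0$ and $z''=z$. We can therefore fix a compact box $B\subseteq U$, with rational vertices and with $z_0$ in its interior, on which $\psi$ is injective. Then $\psi$ is a homeomorphism from $B$ onto $\psi(B)$.

\bigskip

\noindent\textbf{The image has interior.}
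Let $H$ be the countable set of elements of $G$ that have a name in $k$. We claim that $G=\psi(B)H$.

Let $g\in G$, let $k'=\supp_k(g)$, and choose $z\in B$ generic over $k'$. Let $(\delta,t)$ be a chart over $k$ for $h=\psi(z)^{-1}g$, and put $k''=\dcl(k',t)$. By (S2), the element $\psi(z)=gh^{-1}$ has a name in $k''$. So the set
\[
\{z'\in B:\psi(z')=\psi(z)\}=\{z\}
\]
is $\sigma$-definable over $k''$, and (P1) gives $z\in k''$. Hence $\dim(t/k')\ge d$. Since $t$ has length at most $d$, it is generic over $k'$.

The set of $t'$ such that $\psi(z')\,\nu(\delta(t'))=g$ for some $z'\in B$ is $\sigma$-definable over $k'$, and it contains $t$. By (P2) it contains a tuple $t'$ of rationals. As $\delta$ is $k$-definable, $\nu(\delta(t'))\in H$. This proves the claim.

Countably many translates of the compact set $\psi(B)$ thus cover $G$. By the Baire category theorem, $\psi(B)$ has nonempty interior.
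\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
A countable Polish group is discrete. If $G$ is uncountable, Proposition~\ref{prop:chart} gives a nonempty open subset of $G$ homeomorphic to an open subset of $\R^d$. By the theorem of Gleason, Montgomery and Zippin \cite{MZ55}, a locally Euclidean topological group is a Lie group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
The fields $\R$ and $\mathbb C$ have their usual presentations. Let $K$ be a non-archimedean local field, with valuation ring $\mathcal O$ and uniformizer $\pi$, and let $l$ be a prime different from the residue characteristic. We use the standard definition
\[
\mathcal O=\{x\in K:\exists y\ (y^l=1+\pi x^l)\}.
\]
Indeed, for $x\in\mathcal O$ a root exists by Hensel's lemma, while for $x\notin\mathcal O$ the valuation of $1+\pi x^l$ is not divisible by $l$.

Suppose that $\nu$ is a presentation of $K$. The preimage of a ball $c+\pi^n\mathcal O$ is then $\sigma$-definable over any base containing names of $c$ and $\pi$. So $\nu$ is a Borel presentation of the additive group of $K$. This group is totally disconnected and not discrete, contradicting Theorem~\ref{thm:lie}.
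\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix a presentation $\nu\colon D\to\R$ of the real field with parameters $\pbar$. For $q\in\Q$, the set of names of $q$ is $\Sigma$ in $\pbar$, uniformly in $q$. Call a function $s\colon I\to D$ a \emph{local section} if $I$ is a nonempty open interval and $\nu(s(t))=t$ for all $t\in I$. For any local section,
\begin{equation}\label{eq:graph}
\nu(a)=t\iff\bigvee_{q\in\Q}\Bigl(t-q\in I\ \text{ and }\ \nu(a)=\nu(s(t-q))+q\Bigr).
\end{equation}
If $s$ is definable from a tuple extending $\pbar$, then by model completeness the right side is $\Sigma$ in that tuple. So it suffices to find a local section definable from $\pbar$. We first find one with additional parameters, and then remove them.

\begin{lemma}\label{lem:section}
There is a local section definable with real parameters.
\end{lemma}

\begin{proof}
We have $\nu(a)>q$ if and only if $\nu(a)-q$ is a nonzero square. This is a $\Sigma$ condition on $a$, so $\nu$ is Borel. Apply Proposition~\ref{prop:chart} to the additive group. A box of dimension at least $2$ does not embed in $\R$, so $d=1$. We obtain an open interval $I$ and a definable $\gamma\colon I\to D$ such that $\varphi=\nu\circ\gamma$ is continuous and strictly monotone. We will show that $\varphi$ is definable on an open subinterval. Then $\gamma\circ\varphi^{-1}$, on the image of that subinterval, is the required section.

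Let $k$ be a base over which $\gamma$ and $I$ are definable, and take $(x_0,y_0)\in I^2$ generic over $k$. The rational translates of $\varphi(I)$ cover $\R$. So there are $q,q'\in\Q$ and $z,z'\in I$ with
\[
\varphi(x_0)+\varphi(y_0)=\varphi(z)+q\qquad\text{and}\qquad\varphi(x_0)\varphi(y_0)=\varphi(z')+q'.
\]
These are $\sigma$-definable conditions over $k$ on $(x_0,y_0,z,z')$. By (P1), we can take $z,z'\in\dcl(k,x_0,y_0)$. By (P2), there are then an open rectangle $I_1\times I_2\subseteq I^2$ and definable $C^1$ functions $m,n\colon I_1\times I_2\to I$ such that
\begin{align}
\varphi(x)+\varphi(y)&=\varphi(m(x,y))+q,\label{eq:add}\\
\varphi(x)\varphi(y)&=\varphi(n(x,y))+q'\label{eq:mult}
\end{align}
throughout the rectangle. Shrink it so that $\varphi$ has no zero in $I_1\cup I_2$. Then $m$ and $n$ are injective in each variable, so none of the partial derivatives $m_x,m_y,n_x,n_y$ vanishes on an open set. Shrinking again, we may assume that they vanish nowhere.

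Being monotone, $\varphi$ is differentiable almost everywhere. Given $x\in I_1$, the set $m(x,I_2)$ is a nondegenerate interval, so $\varphi$ is differentiable at $m(x,y)$ for some $y\in I_2$. By \eqref{eq:add}, $\varphi$ is differentiable at $x$. In the same way, it is differentiable on $I_2$. Inverting $m(\cdot,y)$ in \eqref{eq:add} and $n(\cdot,y)$ in \eqref{eq:mult}, we see that $\varphi$ is also differentiable at every value of $m$ and of $n$. We may therefore differentiate both equations in each variable. Eliminating $\varphi'(m)$ and $\varphi'(n)$ gives
\[
\varphi'(x)\,m_y=\varphi'(y)\,m_x\qquad\text{and}\qquad\varphi'(x)\varphi(y)\,n_y=\varphi(x)\varphi'(y)\,n_x.
\]
Since $\varphi$ is differentiable and nonconstant on $I_2$, there is $y_1\in I_2$ with $\varphi'(y_1)\ne0$. For all $x\in I_1$ we obtain
\[
\varphi(x)=\varphi(y_1)\,\frac{m_x(x,y_1)\,n_y(x,y_1)}{m_y(x,y_1)\,n_x(x,y_1)}.
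\]
The right side is a definable function of $x$.
\end{proof}

\begin{lemma}\label{lem:descent}
There is a local section definable from $\pbar$.
\end{lemma}

\begin{proof}
Let $k_0=\dcl(\pbar)$. By Lemma~\ref{lem:section} and \eqref{eq:graph}, the graph of $\nu$ is $\sigma$-definable over $k=\dcl(k_0,c)$ for some finite tuple $c$. We may take $c$ to be generic over $k_0$.

Choose $(x_0,y_0)\in\R^2$ generic over $k$. The four numbers $x_0$, $y_0$, $x_0+y_0$ and $x_0y_0$ are distinct, and each is generic over $k$. By (P1) and (P2), each lies in the domain of a $k$-definable local section. Make the four domains disjoint, and write the union of these sections as $t\mapsto\tau(t,c)$, where $\tau$ is $k_0$-definable. Put
\[
f_w(t)=\nu(\tau(t,w))
\]
whenever $\tau(t,w)$ is defined and belongs to $D$. Each $f_w$ is a Borel partial function.

Consider the set of $(x,y,w)$ for which all the terms in
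\begin{equation}\label{eq:ring}
f_w(x)+f_w(y)=f_w(x+y),\qquad f_w(x)f_w(y)=f_w(xy)
\end{equation}
are defined and both equations hold. It is $\sigma$-definable over $k_0$, and it contains $(x_0,y_0,c)$, which is generic over $k_0$. So it contains an open box $I\times J\times W$ around that point. We may assume that $I$ has rational endpoints and that $f_c$ is the identity on $I$.

Choose a rational $\varepsilon>0$ with $x_0+\varepsilon\in I$. The condition $f_w(x+\varepsilon)=f_w(x)+\varepsilon$ on $(x,w)$ is also $\sigma$-definable over $k_0$, and it holds at $(x_0,c)$. By (P2), there is a tuple $w\in W$ of rationals such that $f=f_w$ satisfies
\begin{equation}\label{eq:slope}
f(x_0+\varepsilon)=f(x_0)+\varepsilon.
\end{equation}
We show that $f$ is the identity on $I$.

Whenever $x,x+h\in I$ and $y,y+h\in J$, the first equation in \eqref{eq:ring} gives
\[
f(x+h)-f(x)=f(y+h)-f(y).
\]
For small $h$, this common value therefore depends only on $h$. As a function of $h$ it is Borel and additive near $0$, and hence linear near $0$. So $f$ is affine on $I$ and on $J$, with the same slope. By \eqref{eq:slope} the slope is $1$. Write $f(x)=x+a$ on $I$ and $f(y)=y+b$ on $J$.

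By the second equation in \eqref{eq:ring}, the product $(x+a)(y+b)$ depends only on $xy$ for $(x,y)\in I\times J$. Hence $bx+ay$ is constant on an arc of the hyperbola $xy=x_0y_0$. Since $x_0y_0\ne0$, no line contains this arc, and so $a=b=0$.

Thus $\tau(\cdot,w)$, restricted to $I$, is a local section. It is definable from $\pbar$, because $w$ and the endpoints of $I$ are rational.
\end{proof}

By Lemma~\ref{lem:descent} and \eqref{eq:graph}, the graph of $\nu$ is $\Sigma$ in $\pbar$. If $\mu$ is a second presentation of the real field, then the relation $\exists t\,(\nu(a)=t\wedge\mu(b)=t)$ is $\Sigma$ and induces an isomorphism. This proves Theorem~\ref{thm:main}.\qed

\section{Expansions and quotients}\label{sec:cons}

We begin with an observation. Suppose that the graph of a function $f\colon\R\to\R^{<\om}$ is $\sigma$-definable over a countable definably closed set $k$, and let $x\notin k$. Some $k$-definable subset of the graph contains $(x,f(x))$, and its projection contains a neighborhood of $x$. Hence
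\begin{equation}\label{eq:local}
\text{$f$ is definable on an open interval around $x$.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
If the added relations and their complements are $\Sigma$, then the identity map is a presentation. Conversely, let $\nu$ present the expansion, and let $S\subseteq\R^n$ be one of the added relations or its complement. Then $(t_1,\ldots,t_n)\in S$ if and only if there is $(a_1,\ldots,a_n)\in\nu^{-1}(S)$ with $\nu(a_i)=t_i$ for each $i$. By Theorem~\ref{thm:main}, this condition is $\Sigma$.

By \eqref{eq:local}, a presentation of $\R_{\exp}$ over the ordered field would make $\exp$ semialgebraic on an interval, which it is not. Similarly, a presentation of $(\R;+,\times,\sin)$ over $\R_{\exp}$ would make the restriction of $\sin$ to some open interval definable with parameters in $\R_{\exp}$. Bianconi \cite{Bia97} proved that no such restriction is definable.
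\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $K$ be the middle-thirds Cantor set. Let $c\colon\R\to[0,1]$ be the Cantor function, extended by $0$ on the left and by $1$ on the right. Let $\C$ be the relational structure whose universe is the disjoint union of $\R$ and $[0,1]$, with a predicate for the first part, the graphs of the field operations on that part, and the graph of $c$ from the first part to the second.

Name $x$ in the first part by the tuple $(x)$, and name $c(x)$ in the second part by $(x,0)$. We have $c(x)=c(y)$ if and only if $x=y$, or $x$ and $y$ lie in the closure of one component of $\R\setminus K$. We have $c(x)\ne c(y)$ if and only if the closure of some bounded component lies strictly between $x$ and $y$. The components have rational or infinite endpoints and can be listed computably. So both conditions are $\Sigma$ without parameters, and our names give a presentation of $\C$ over the ordered field.

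Suppose that $\C$ has a simple presentation over $\RR$, and let $k$ be a base for it. Its restriction to the names of the first part presents the real field, and so has a $\Sigma$ graph by Theorem~\ref{thm:main}. Let $f(x)$ be the unique name of the element $c(x)$ of the second part. It follows that the graph of $f$ is $\sigma$-definable over $k$.

Choose $x\in K\setminus k$. By \eqref{eq:local}, $f$ is definable on an open interval $I$ around $x$. The functions $f$ and $c$ have the same fibers. So the set of points of $I$ at which $f$ is not locally constant is $K\cap I$, and this set is definable. But it is infinite and contains no interval, contradicting o-minimality.
\end{proof}

We finish with a consequence for ordinary Turing computability. A \emph{computable functor} from one countable structure to another is a functor between their categories of copies with domain $\om$, with isomorphisms as morphisms, which is given on objects and on morphisms by Turing functionals. Harrison-Trainor, Melnikov, Miller and Montalb\'an \cite{HMMM17} proved that there is a computable functor from $\mathcal B$ to $\A$ if and only if $\A$ is effectively interpretable in $\mathcal B$ without parameters.

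\begin{corollary}\label{cor:functor}
Let $V[G]$ be a forcing extension in which $\R^V$ is countable. In $V[G]$, there is no computable functor from the ordered field $\R^V$ to the exponential field $\R^V_{\exp}$.
\end{corollary}

\begin{proof}
Otherwise, the theorem just quoted gives in $V[G]$ a presentation $\nu\colon D\to\R^V$ of $\R^V_{\exp}$ over the ordered field $\R^V$. The formulas defining $D$ and the interpreted relations are computable. So they belong to $V$ and define the same sets there. The map $\nu$ also belongs to $V$, because the interpreted order and field operations determine the rational cut of $\nu(a)$ for each $a\in D$. This contradicts Corollary~\ref{cor:exp} in $V$.
\end{proof}

\begin{thebibliography}{HMMM17}

\bibitem[Bia97]{Bia97}
Ricardo Bianconi.
\newblock Nondefinability results for expansions of the field of real numbers by the exponential function and by the restricted sine function.
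\newblock {\em J. Symbolic Logic}, 62, 1997.

\bibitem[BSS89]{BSS89}
Lenore Blum, Mike Shub, and Steve Smale.
\newblock On a theory of computation and complexity over the real numbers: NP-completeness, recursive functions and universal machines.
\newblock {\em Bull. Amer. Math. Soc.}, 21, 1989.

\bibitem[vdD98]{vdD98}
Lou van den Dries.
\newblock {\em Tame topology and o-minimal structures}.
\newblock Cambridge University Press, 1998.

\bibitem[Ers96]{Ers96}
Yuri~L. Ershov.
\newblock {\em Definability and computability}.
\newblock Consultants Bureau, New York, 1996.

\bibitem[HMMM17]{HMMM17}
Matthew Harrison-Trainor, Alexander Melnikov, Russell Miller, and Antonio Montalb\'an.
\newblock Computable functors and effective interpretability.
\newblock {\em J. Symbolic Logic}, 82, 2017.

\bibitem[IKS17]{IKS17}
Gregory Igusa, Julia~F. Knight, and Noah Schweber.
\newblock Computing strength of structures related to the field of real numbers.
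\newblock {\em J. Symbolic Logic}, 82, 2017.

\bibitem[Kec95]{Kec95}
Alexander~S. Kechris.
\newblock {\em Classical descriptive set theory}.
\newblock Springer, New York, 1995.

\bibitem[Mon12]{Mon12}
Antonio Montalb\'an.
\newblock Rice sequences of relations.
\newblock {\em Philos. Trans. R. Soc. A}, 370, 2012.

\bibitem[MZ55]{MZ55}
Deane Montgomery and Leo Zippin.
\newblock {\em Topological transformation groups}.
\newblock Interscience, New York, 1955.

\bibitem[Mor12]{Mor12}
Andrei~S. Morozov.
\newblock Some presentations of the real number field.
\newblock {\em Algebra and Logic}, 51, 2012.

\bibitem[Mor16]{Mor16}
Andrei~S. Morozov.
\newblock A sufficient condition for nonpresentability of structures in hereditarily finite superstructures.
\newblock {\em Algebra and Logic}, 55, 2016.

\bibitem[Mor17]{Mor17}
Andrei~S. Morozov.
\newblock Computable model theory over the reals.
\newblock In {\em Computability and Complexity}, volume 10010 of {\em Lecture Notes in Computer Science}. Springer, 2017.

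\bibitem[Mor18]{Mor18}
Andrei~S. Morozov.
\newblock Nonpresentability of some structures of analysis in hereditarily finite superstructures.
\newblock {\em Algebra and Logic}, 56, 2018.

\bibitem[MK08]{MK08}
Andrei~S. Morozov and Margarita~V. Korovina.
\newblock $\Sigma$-definability of countable structures over real numbers, complex numbers, and quaternions.
\newblock {\em Algebra and Logic}, 47, 2008.

\bibitem[OPP96]{OPP96}
Margarita Otero, Ya'acov Peterzil, and Anand Pillay.
\newblock On groups and rings definable in o-minimal expansions of real closed fields.
\newblock {\em Bull. London Math. Soc.}, 28, 1996.

\bibitem[Pil88]{Pil88}
Anand Pillay.
\newblock On groups and fields definable in o-minimal structures.
\newblock {\em J. Pure Appl. Algebra}, 53, 1988.

\bibitem[Wil96]{Wil96}
Alex~J. Wilkie.
\newblock Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function.
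\newblock {\em J. Amer. Math. Soc.}, 9, 1996.

\end{thebibliography}

\end{document}
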